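# A short proof of the Guo–Zhao–Zheng theorem on spectra of Bergman–Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Zhao and Zheng proved that the Bergman–Toeplitz operator $T_{\bar z+p}$ has connected spectrum when $\deg p\le 2$, and that in every degree $k\ge3$ its spectrum can have a finite, nonzero number of isolated points. They also proved Weyl's theorem for these operators. We give a short, self-contained proof of all three statements. For polynomial $p$, each isolated point yields an identity $\prod_{j=1}^k(1-c_ja)=-1/n$ with $|a|,|c_j|<1$. Taking arguments gives the degree threshold, and taking moduli gives finiteness. The proof gives finiteness for every polynomial $p$ with $z^2p'(z)\neq1$ on the unit circle, and we show that this hypothesis cannot be dropped.

## 1. Results

Let $\mathbb D$ be the unit disk and $\mathbb T$ its boundary. Let $A^2$ be the Bergman space for normalized area measure, and $P:L^2(\mathbb D)\to A^2$ the orthogonal projection. Throughout, $p$ belongs to the disk algebra $A(\mathbb D)$, and

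$$\varphi=\bar z+p,\qquad Tf=T_\varphi f=P(\varphi f),\qquad \Gamma=\varphi(\mathbb T),$$

$$W=\Gamma\cup\{\lambda\notin\Gamma:\operatorname{wind}(\varphi|_{\mathbb T},\lambda)\ne0\}.$$

The set $W$ is the spectrum of the Hardy–Toeplitz operator with the same boundary symbol.

The *Weyl spectrum* of $T$ is the set of $\lambda$ for which $T-\lambda$ is not Fredholm of index $0$. *Weyl's theorem holds for $T$* if the rest of $\sigma(T)$ consists exactly of the isolated points of $\sigma(T)$ that are eigenvalues of finite geometric multiplicity.

**Theorem A** (Guo–Zhao–Zheng [3, Theorems 3.1, 4.1, 4.3 and 5.2]).

**(a)** *If $p$ is a polynomial of degree at most $2$, then $\sigma(T)=W$, and this set is connected.*

**(b)** *Let $k\ge3$ and $m\ge2$ be integers. Put $w=m^{-1/k}e^{i\pi/k}$, choose $\beta$ with $\beta^{-(k+1)}=1-w$, and let*

$$\alpha=-\beta^{-k},\qquad p(z)=\frac{(z-\alpha)(z+\beta)^k-1}{z}.$$

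*Then $p$ is a polynomial of degree $k$, and $\sigma(T)$ is the union of the connected set $W$ and finitely many isolated eigenvalues, one of which is $0$.*

**(c)** *Weyl's theorem holds for $T$ for every $p\in A(\mathbb D)$.*

In [3], the finiteness in (b) is proved for $m=2$. Here it is a special case of the first part of the following result, which to my knowledge is new.

**Theorem B.**

**(i)** *If $p$ is a polynomial and $z^2p'(z)\ne1$ on $\mathbb T$, then $\sigma(T)\setminus W$ is finite.*

**(ii)** *For every $k\ge3$ there is a polynomial $p$ of degree $k$ such that $\sigma(T)$ has infinitely many isolated points.*

The hypothesis of (i) says that the curve $\theta\mapsto\varphi(e^{i\theta})$ has nonzero velocity everywhere.

### Earlier work and what is simpler here

Sundberg and Zheng [5] found the first harmonic symbol with disconnected spectrum. It has the form $\bar z+p$ with $p$ rational. Golinskii, Kupin, Leblond and Nemaire [2] studied the discrete spectrum for more general harmonic symbols. The only complete proof of Theorem A that I know is the one in [3]. The recent papers [4, 6] take its eigenvalue criterion [3, Theorem 2.4] as an input.

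The proof below differs from that of [3] in three places.

1. **Finiteness.** This is the longest part of [3]. Its Lemma 4.4 locates two critical points by numerical estimates on auxiliary functions, checks $k=3,4,5$ separately, and then applies a root perturbation theorem twice. We replace all of this by the inequality $(1-|a|)^k\le 1/n$ and one use of the triangle inequality. This is the main new step.

2. **The eigenvalue criterion.** In [3], the eigenvalue equation is differentiated, multiple zeros are excluded by a separate argument, and a case analysis follows. We work with the primitive of the eigenfunction, and the necessary condition becomes a comparison of one Taylor coefficient. The equation (3) for the primitive appears in Wang and Zhao [6], who use it for another purpose after invoking the criterion. A version for special symbols appears in Cui, Lu, Yang and Zu [1].

3. **Outside input.** We use only basic Fredholm theory and elementary function theory. The index formula comes from the same identity as the eigenvalue equation, and Pearcy's spectral picture theorem is not needed. Leng, Zhang and Zhao [4, Lemma 2.8] already avoid Pearcy's theorem when $p$ is analytic on $\overline{\mathbb D}$, and our proof of (c) rests on the same idea.

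The polynomials in (b), the factorization (5), and the half-plane observation behind (a) are from [3]. No result of [1]–[6] is assumed. Sections 2 and 3 contain the whole proof of Theorems A and B(i).

## 2. The index and the eigenvalues

For $\lambda\in\mathbb C$ put

$$F_\lambda(z)=1+z\,(p(z)-\lambda),\qquad Q(z)=zF_\lambda'(z)-F_\lambda(z)=z^2p'(z)-1.$$

Thus $F_\lambda(0)=1$, the function $Q$ does not depend on $\lambda$, and $Q(0)=-1$. At a zero $a\in\mathbb D$ of $F_\lambda$,

$$Q(a)=aF_\lambda'(a),\qquad \lambda=\frac1a+p(a).\tag{1}$$

Write $M_F$ for multiplication by $F$ on $A^2$, and let $Kf(z)=\frac1z\int_0^zf$. The monomials form an orthogonal basis with $\|z^n\|^2=1/(n+1)$. Hence

$$Kz^n=\frac{z^n}{n+1},\qquad zT_{\bar z}z^n=\frac n{n+1}z^n\qquad(n\ge0).$$

So $K$ is compact and $M_zT_{\bar z}=I-K$. This gives

$$M_z\,(T-\lambda)=M_{F_\lambda}-K.\tag{2}$$

**Lemma 1.** *The following are equivalent:*

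- *$T-\lambda$ is Fredholm of index $0$;*
- *$F_\lambda$ has no zero on $\mathbb T$ and exactly one zero in $\mathbb D$, counted with multiplicity;*
- *$\lambda\notin W$.*

*Proof.* Write $F=F_\lambda$. For $a\in\mathbb D$, the operator $M_{z-a}$ is injective with range $\{f:f(a)=0\}$, so it is Fredholm of index $-1$. By (2), $T-\lambda$ is therefore Fredholm exactly when $M_F$ is, and then $\operatorname{ind}(T-\lambda)=1+\operatorname{ind}M_F$.

Suppose $F(\zeta)=0$ with $\zeta\in\mathbb T$. As $a\to\zeta$, the normalized reproducing kernels $\kappa_a$ tend weakly to $0$, and $\|M_F^*\kappa_a\|=|F(a)|\to0$. So $M_F$ is not Fredholm.

If $F$ has no zero on $\mathbb T$, it is the product of an invertible element of $A(\mathbb D)$ and a finite number $N$ of factors $z-a$ with $a\in\mathbb D$. Then $T-\lambda$ is Fredholm of index $1-N$.

Finally, $F=z(\varphi-\lambda)$ on $\mathbb T$. So $F$ has no zero on $\mathbb T$ exactly when $\lambda\notin\Gamma$, and then $\operatorname{wind}(\varphi|_{\mathbb T},\lambda)=N-1$. ∎

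The set $W$ is the union of the curve $\Gamma$ and some components of $\mathbb C\setminus\Gamma$, each of which has nonempty boundary contained in $\Gamma$. So $W$ is closed and connected. It is not a single point, because the Fourier coefficient of $\varphi|_{\mathbb T}$ at $-1$ equals $1$. Hence $W$ has no isolated points.

A Fredholm operator of index $0$ is invertible exactly when it is injective. So Lemma 1 gives

$$\sigma(T)=W\sqcup\Lambda,\qquad \Lambda=\{\text{eigenvalues of }T\text{ outside }W\},$$

and *the isolated points of $\sigma(T)$ are exactly the isolated points of $\Lambda$.*

**Lemma 2.** *A point $\lambda\notin\Gamma$ is an eigenvalue of $T$ if and only if $Q(a)\in\{1,\frac12,\frac13,\dots\}$ for every zero $a\in\mathbb D$ of $F_\lambda$.*

*Proof.* Write $F=F_\lambda$. For $f\in A^2$ let $u(z)=\int_0^zf$. By (2), the equation $Tf=\lambda f$ is equivalent to

$$zF\,u'=u.\tag{3}$$

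Suppose $f\ne0$ is an eigenvector and $F(a)=0$. By (3), $u$ vanishes at $a$, to some finite order $n\ge1$. Comparing the coefficients of $(z-a)^n$ in (3) gives $n\,aF'(a)=1$. Thus $Q(a)=1/n$.

Conversely, suppose that $aF'(a)=1/n_a$, with $n_a$ a positive integer, at each of the finitely many zeros $a$ of $F$ in $\mathbb D$. Then the poles of $1/(zF)$ in $\mathbb D$ are simple, with residue $1$ at $0$ and residue $n_a$ at $a$. Since $F$ has no zero on $\mathbb T$,

$$\frac1{zF}=\frac1z+\sum_a\frac{n_a}{z-a}+h\qquad\text{with }h\in A(\mathbb D).$$

The function $u=z\prod_a(z-a)^{n_a}\exp\int_0^zh$ solves (3), vanishes at $0$, and has a bounded derivative that is not identically zero. So $f=u'$ is an eigenvector. ∎

## 3. Proofs of Theorems A and B(i)

Let $p$ be a polynomial of degree at most $k$, where $k\ge1$, and let $\lambda\in\Lambda$. By Lemma 1 and $F_\lambda(0)=1$,

$$F_\lambda(z)=\Big(1-\frac za\Big)\prod_{j=1}^k(1-c_jz),\qquad 0<|a|<1,\quad |c_j|<1,$$

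where some $c_j$ may be $0$. By (1) and Lemma 2, there is an integer $n\ge1$ with

$$\boxed{\ \prod_{j=1}^k(1-c_ja)=-Q(a)=-\frac1n\ }\tag{4}$$

**Proof of A(a).** Take $k=2$. Both factors in (4) have argument in $(-\pi/2,\pi/2)$, so their product is not a negative number. Hence $\Lambda=\varnothing$, and $\sigma(T)=W$ is connected. ∎

**Proof of B(i).** Since $Q$ has no zero on $\mathbb T$, there is $\delta\in(0,1)$ such that $|Q(z)|\ge\delta$ for $1-\delta\le|z|\le1$. Let $\lambda\in\Lambda$, with $a$ and $n$ as in (4). If $|a|\ge1-\delta$, then $1/n=|Q(a)|\ge\delta$. Otherwise, taking moduli in (4) gives

$$1/n\ge(1-|a|)^k\ge\delta^k.$$

In both cases $n\le\delta^{-k}$. For each $n$, the nonzero polynomial $Q-1/n$ has at most $k+1$ roots $a$, and $a$ determines $\lambda$ by (1). So $\Lambda$ has at most $(k+1)\delta^{-k}$ points. ∎

**Proof of A(b).** Since $0<|w|<1$ and $\cos(\pi/k)\ge\frac12$,

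$$0<|1-w|^2\le1-|w|+|w|^2<1.$$

Hence $|\beta|>1$, and so $|\alpha|<|\alpha\beta|=|\beta|^{1-k}<1$. Because $-\alpha\beta^k=1$, the function $p$ is a polynomial of degree $k$, and $F_0=(z-\alpha)(z+\beta)^k$. The only zero of $F_0$ in $\overline{\mathbb D}$ is the simple zero $\alpha$, and

$$Q(\alpha)=\alpha(\alpha+\beta)^k=-(1+\alpha/\beta)^k=-w^k=\frac1m.$$

So $0\in\Lambda$ by Lemmas 1 and 2. Next,

$$Q=zF_0'-F_0=(z+\beta)^{k-1}\big(kz^2-(k-1)\alpha z+\alpha\beta\big).\tag{5}$$

This has no zero on $\mathbb T$, because $|\beta|>1$ and $(k-1)|\alpha|+|\alpha\beta|<k$. By B(i), $\Lambda$ is finite, so it is exactly the set of isolated points of $\sigma(T)$. ∎

**Proof of A(c).** Now let $p\in A(\mathbb D)$ be arbitrary. By Lemma 1, the Weyl spectrum is $W$, and the points of $\Lambda$ are eigenvalues of finite geometric multiplicity. Every isolated point of $\sigma(T)$ lies in $\Lambda$. It remains to show that every point of $\Lambda$ is isolated in $\Lambda$.

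Suppose that distinct points $\lambda_j\in\Lambda$ converge to $\lambda\in\Lambda$. Let $a_j$ and $a$ be the zeros of $F_{\lambda_j}$ and $F_\lambda$ in $\mathbb D$. The $a_j$ are distinct by (1). Each of their limit points in $\overline{\mathbb D}$ is a zero of $F_\lambda$, so $a_j\to a$.

By Lemma 2, the numbers $Q(a_j)$ and their limit $Q(a)$ lie in $\{1,\frac12,\frac13,\dots\}$. Hence $Q(a_j)=Q(a)$ for large $j$, and $Q$ is constant by the identity theorem. This contradicts $Q(0)=-1<Q(a)$. ∎

The proof of Theorem A is complete.

## 4. Infinitely many isolated points

This section is not needed for Theorem A.

**Proof of B(ii).** Let $k\ge3$, and put

$$\theta=\frac{2\pi}{3(k-1)}\le\frac\pi3,\qquad c=1-\tfrac12e^{i\theta}.$$

Then $0<|c|^2=\frac54-\cos\theta<1$. Define a polynomial $p$ of degree $k$ by

$$F_0(z)=1+zp(z)=(1-z)^2(1-cz)^{k-1},$$

and let $R(z)=F_0(z)/z$. The zeros of $F_\lambda$ are the solutions of $R(z)=\lambda$, and $Q=z^2R'$.

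The function $R$ has a double zero at $1$. So $Q(1)=0$, and

$$\gamma:=Q'(1)=R''(1)=2(1-c)^{k-1}=2^{2-k}e^{2\pi i/3}.$$

By the inverse function theorem, for large $n$ there is a point

$$a_n=1+\frac1{\gamma n}+O(n^{-2})\qquad\text{with}\qquad Q(a_n)=\frac1n.$$

Near $1$ write $R=s^2$, where $s$ is holomorphic, $s(1)=0$ and $s'(1)\neq0$. Using the local inverse of $s$, put

$$b_n=s^{-1}\big(-s(a_n)\big)=1-\frac1{\gamma n}+O(n^{-2}),\qquad \lambda_n=R(a_n)=R(b_n).$$

For large $n$ we have $|a_n|<1<|b_n|$, because $\operatorname{Re}(1/\gamma)<0$. Also $\lambda_n\ne0$ and $\lambda_n\to0$, so the $\lambda_n$ take infinitely many values.

The polynomials $F_{\lambda_n}=F_0-\lambda_nz$ have degree $k+1$ and converge locally uniformly to $F_0$. By Hurwitz's theorem, $k-1$ of their zeros tend to $1/c$, which lies outside $\overline{\mathbb D}$. For large $n$ the remaining two zeros are $a_n$ and $b_n$. So $a_n$ is the only zero in $\overline{\mathbb D}$, and it is simple. Lemmas 1 and 2 give $\lambda_n\in\Lambda$. By the proof of A(c), each such $\lambda_n$ is isolated in $\sigma(T)$. ∎

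## References

[1] P. Cui, Y. Lu, R. Yang and C. Zu, *Spectral properties of Toeplitz operators with harmonic function symbols on the Bergman space*, arXiv:2512.16952.

[2] L. Golinskii, S. Kupin, J. Leblond and M. Nemaire, *On discrete spectra of Bergman–Toeplitz operators with harmonic symbols*, arXiv:2204.12888.

[3] K. Guo, X. Zhao and D. Zheng, *The spectral picture of Bergman–Toeplitz operators with harmonic polynomial symbols*, arXiv:2007.07532.

[4] Q. Leng, X. Zhang and X. Zhao, *Hypercyclic Bergman–Toeplitz operators with some harmonic symbols*, arXiv:2609.32650.

[5] C. Sundberg and D. Zheng, *The spectrum and essential spectrum of Toeplitz operators with harmonic symbols*, Indiana Univ. Math. J. 59 (2010), 385–394.

[6] J. Wang and X. Zhao, *The Douglas question for functions of the form $\bar z+h$ with $h$ in the disk algebra*, arXiv:2608.22811.
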